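# Impurity losses and Tan's contact beyond weak coupling: a resonant impurity in a resonant Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-body recombination of an impurity whose coupling to a spin-1/2 Fermi gas is arbitrarily strong. At weak coupling the loss rate is known to be proportional to Tan's contact. We first show that this law holds at any coupling, provided the time is short or the impurity is fast. Second, we calculate its coefficient in closed form for an infinite impurity-fermion scattering length, as a function of time, velocity, mass and the Efimov parameters. The coefficient grows linearly in time for a slow impurity and falls as the inverse squared velocity for a fast one, with log-periodic oscillations in both cases. For a slow resonant impurity at late times, scale invariance rules out such a law.

---

Atoms recombine only when they are close to each other, so losses carry information on short-range correlations. In a two-component Fermi gas these correlations are measured by Tan's contact density $C_2$ [1]. Laurent *et al.* [2] showed that an impurity in such a gas is lost at a rate $\gamma C_2$, where $\gamma$ does not depend on the state of the gas. With a $^6$Li/$^7$Li mixture they confirmed the resulting $n_{\rm f}^{4/3}$ dependence on the fermion density at unitarity. Their derivation assumes that the impurity is uncorrelated with the fermions and that recombination can be treated in the Born approximation. They left open the regime where both assumptions fail, in which the impurity-fermion and fermion-fermion scattering lengths $a_{\rm bf}$ and $a_{\rm ff}$ exceed the interparticle distance.

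In this Letter we remove both assumptions. We first show that the loss rate is proportional to the contact of the *unperturbed* gas for any $a_{\rm bf}$, either at early times or for a fast impurity. We then solve the time-dependent three-body problem that fixes the coefficient at resonance. The result holds at any degeneracy, and its only microscopic inputs are the two standard Efimov parameters.

Later work extended Ref. [2] in several directions. The impurity energy was calculated to second order in $a_{\rm bf}$, where it acquires a term proportional to $C_2$ [3,4]. Recombination among the fermions themselves was related to a three-body contact [5]. At resonance, weak Efimovian losses are also set by a three-body contact [6], but this is a property of the coupled system and is not known for a degenerate mixture. Explicit loss rates are known for non-degenerate gases [7,8].

Two works are closest in method. Nishida [9] showed that the scattering of a fast probe of equal mass contains a term proportional to $C_2$; he did not treat recombination. Colussi *et al.* [10] used a three-body model to find log-periodic early-time dynamics in a quenched, initially ideal Bose gas with weak losses. We borrow from both the idea that a short length or time isolates a few-body problem.

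At first sight the contact law cannot survive at resonance. At zero temperature and $1/a_{\rm ff}=1/a_{\rm bf}=0$, the only lengths are $1/k_F$ and the Efimov length $1/\kappa_*$, which is defined up to a factor $e^{\pi/s_0}$. Multiplying $k_F$ by this factor multiplies any stationary rate of a slow impurity by $e^{2\pi/s_0}$, whereas it multiplies $C_2$ by $e^{4\pi/s_0}$. The two quantities cannot be proportional.

This argument no longer applies if the probe supplies a short length $\ell$ of its own. The probability of finding two fermions within a distance $\ell$ of the impurity is of order $C_2\ell^4$. A resonant triple of that size collapses at a rate of order $\hbar/m\ell^2$, where $m$ is the fermion mass. We therefore expect $\gamma\sim\hbar\ell^2/m$. Weak coupling is only one of three ways of making $\ell$ small (Table I).

| | Weak coupling [2] | Early time | Fast impurity |
|---|---|---|---|
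| $\ell$ | range or $\lvert a_{\rm bf}\rvert$ | $\sqrt{\hbar t/m}$ | $\hbar/mv$ |
| $\dot n_{\rm b}/n_{\rm b}$ at unitarity | $\propto n_{\rm f}^{4/3}$ | $\propto n_{\rm f}^{4/3}\,t$ | $\propto n_{\rm f}^{4/3}/v^2$ |

*Table I. The three regimes of the contact law. The last two scalings refer to a resonant impurity and omit log-periodic factors.*

To make this precise, consider a homogeneous gas at equilibrium, at any temperature and polarization. Let $1/k$ be the shortest of the interparticle distance, the thermal wavelength and $|a_{\rm ff}|$. Dilute impurities of density $n_{\rm b}$, mass $M\ge m$ and velocity $v$ are uncorrelated with the gas until their interactions are switched on at $t=0$. An impurity is lost when it meets two fermions of opposite spins and a deeply bound molecule of size $b$ is formed. A cluster expansion of the loss probability (see the Supplementary Information) gives, for any $a_{\rm bf}$,

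$$
\dot n_{\rm b}=-\gamma(t,v)\,C_2\,n_{\rm b}. \tag{1}
$$

The relative corrections are of order $\hbar k^2t/m$ and $\ell/|a_{\rm ff}|$, where $\ell=\min(\sqrt{\hbar t/m},\hbar/mv)$. The coefficient $\gamma(t,v)$ is the loss rate in a three-body problem with the full interactions, starting from a zero-energy fermion pair. It does not depend on the state of the gas.

If $\gamma$ becomes stationary while $\hbar k^2t/m$ is still small, Eq. (1) remains valid at later times. This happens for a fast impurity, as long as it keeps its velocity. It also happens at weak coupling away from three-body resonances, where we recover the law of Ref. [2] without the Born approximation. The reduction to Eq. (1) is a short-distance expansion of the kind used for Tan's relations [9,11]: its error terms follow from power counting and are not mathematical bounds.

We now take the impurity to be resonant with $N=1$ or $2$ spin states, and for $N=1$ not to interact with the other one. This requires $b\ll\ell\ll|a_{\rm bf}|,|a_{\rm ff}|$, and the three-body problem can then be solved exactly. We define

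$$
\tan\theta=\sqrt{\frac{M}{M+2m}},\qquad h(s)=s\cosh\frac{\pi s}{2},\qquad w_\vartheta(s)=\frac{2\sinh s\vartheta}{\sin2\vartheta},
$$

$$
D(s)=h-(N-1)\,w_{\pi/2-2\theta}-N\,\frac{w_\theta^2}{h}. \tag{2}
$$

The Efimov exponent $s_0$ is the positive root of $D$ [12]. Short-range physics enters through the inelasticity parameter $\eta>0$ and through $\kappa_*$, defined so that a trimer has energy $-\hbar^2\kappa_*^2/m$ when $\eta=0$ [13]. With $p=(mv/\hbar)\tan\theta$, we find

$$
\gamma(t,v)=\frac{\hbar}{m}\,G\,(1-e^{-4\eta})\,|f|^2,\qquad
G=\frac{\pi Ns_0\cos\theta\,\sinh^2(\pi s_0/2)}{4\sin^3\theta\,\cosh(\pi s_0/2)\,D'(s_0)}, \tag{3}
$$

$$
f=\int\frac{dE}{2\pi}\,
\frac{e^{-iE\hbar t/m}\,\sin\!\big[s_0\,{\rm arsinh}(p\sin\theta/q)\big]}
{s_0\,p\sin\theta\,(q^2+p^2)\,\big[(q/\kappa_*)^{is_0}-e^{-2\eta}(q/\kappa_*)^{-is_0}\big]}. \tag{4}
$$

Here $q=\sqrt{-E}$ with ${\rm Re}\,q>0$, and the integral runs along a line above the real axis. Equations (1), (3) and (4) are our main result.

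We first consider a slow impurity, $p^2\hbar t/m\ll1$. With $u_j=(j+\tfrac12)s_0$, Eq. (4) gives

$$
\gamma=G\,(1-e^{-4\eta})\,\frac{\hbar^2t}{m^2}
\left|\sum_{j=0}^\infty\frac{e^{-2j\eta-\pi u_j/2}}{\Gamma(\frac32+iu_j)}
\left(\frac{\hbar\kappa_*^2t}{m}\right)^{iu_j}\right|^2. \tag{5}
$$

The $j$th term is a wave that has already been reflected $j$ times from the recombination region. The interference of these waves makes $\gamma/t$ periodic in $\ln t$, with period $2\pi/s_0$. For $M=m$ and $N=2$, the first reflected wave has relative amplitude $0.44\,e^{-2\eta}$. This is ten times the corresponding amplitude $e^{-\pi s_0-2\eta}$ in the stationary rate at unitarity [7].

For complete absorption, $\eta\to\infty$, no microscopic parameter remains and $\gamma=g_t\hbar^2t/m^2$ (Table II). The unitary superfluid has $C_2\simeq0.11\,k_F^4$ [2]. For $M=m$ and $N=2$, the lost fraction is then $0.33\,(E_Ft/\hbar)^2$ at early times.

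We next consider a fast impurity, $p^2\hbar t/m\gg1$ and $p\gg k$. The rate is now stationary:

$$
\gamma=\frac{\hbar G}{mp^2}\left(\frac{\sinh s_0\theta}{s_0\sin\theta}\right)^2
\frac{\sinh2\eta}{\cosh(\pi s_0+2\eta)-\cos[2s_0\ln(p/\kappa_*)]}. \tag{6}
$$

For $\eta\to\infty$ this becomes $\gamma=g_v\hbar^3/m^3v^2$. Equation (6) is the counterpart at infinite coupling of the constant that had to be measured in Ref. [2].

Elastic collisions occur at a rate of order $\hbar^2n_{\rm f}/m^2v$, and about $M/m$ of them are needed to change the velocity. In a degenerate unitary gas with Fermi velocity $v_F$, and for $\eta\gtrsim1$, Eq. (6) thus describes the whole exponential decay when $M/m\gg v/v_F\gg1$.

| $M/m$ | $N$ | $s_0$ | $G$ | $g_t$ | $g_v$ |
|---|---|---|---|---|---|
| 1 | 2 | 1.006 | 4.53 | 1.49 | 0.69 |
| 1 | 1 | 0.414 | 1.03 | 0.71 | 0.94 |
| $\infty$ | 2 | 1.140 | 1.28 | 0.37 | 0.057 |
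| $\infty$ | 1 | 0.691 | 0.45 | 0.21 | 0.069 |

*Table II. Constants of the resonant contact law, evaluated from Eqs. (2), (3), (5) and (6).*

Impurity losses therefore measure the contact even when the probe is resonantly coupled. The parameters $\kappa_*$ and $\eta$ can be obtained from Efimov spectroscopy of a dilute sample, after which the prediction has no adjustable constant. Impurity interactions have already been switched on the scale of the Fermi time [14], which is the scale relevant to Eq. (5).

Two problems remain. For $|a_{\rm bf}|\sim\ell$, Eq. (1) holds but we have no closed form for $\gamma$. For a slow resonant impurity at $t\gtrsim\hbar/E_F$, the scaling argument above excludes a contact law, and the rate requires a many-body calculation.

---

## SUPPLEMENTARY INFORMATION

We set $\hbar=m=1$.

### I. Reduction to a three-body problem

For a set $S$ of fermions, let $U_S(t)$ be the evolution operator of the impurity and the atoms of $S$, including all their interactions and recombination. Set $\hat P_S=1-U_S^\dagger U_S$, and define connected operators recursively by $\hat P_S=\sum_{S'\subseteq S}\hat Q_{S'}$. Taking $S$ to be the whole gas gives an identity for the loss probability,

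$$
P(t)=\sum_{j\ge2}{\rm Tr}\big[\hat Q_j\;\rho_j\otimes|\mathbf v\rangle\langle\mathbf v|\big]. \tag{S1}
$$

Here $\rho_j$ is the $j$-fermion density matrix of the gas before the coupling is switched on. The sum starts with one fermion of each spin, since there is no loss otherwise.

If some fermions of $S$ stay away from the other particles, $U_S$ factorizes. Their factor is unitary and cancels in $\hat P_S$, so that $\hat Q_S=0$. Only clusters connected to the impurity contribute.

**Two-fermion term.** The loss amplitude is linear in the initial three-body wave function. Its Laplace transform at energy $-q^2$ is an overlap with a solution of the Schrödinger equation that decays at large distance; Eq. (S9) is an example. Time $t$ corresponds to $|q|\sim t^{-1/2}$, so $\rho_2$ is needed only at separations $d\lesssim\sqrt t$. There it has the universal form [1,11,15]

$$
\rho_2=\frac{C_2}{16\pi^2}\left(\frac1r-\frac1{a_{\rm ff}}\right)\left(\frac1{r'}-\frac1{a_{\rm ff}}\right)\big[1+O(k^2d^2)\big], \tag{S2}
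$$

where $r$ and $r'$ are the pair separations in the ket and the bra. Terms of first order in the pair momentum vanish by isotropy.

The leading term of Eq. (S2) is a pure state, namely a zero-energy pair at rest. The remainder gives a relative error $O(k^2t)$. The three-body rate depends on $a_{\rm ff}$ through $\ell/a_{\rm ff}$, which we set to zero. The two-fermion term then gives $\dot P=\gamma C_2$, with

$$
\gamma=-\frac{d}{dt}\int d^3r\,d^3\rho\,|\Psi|^2,\qquad
\Psi(t=0)=\frac{e^{i\mu\mathbf v\cdot\boldsymbol\rho}}{4\pi r}. \tag{S3}
$$

Here $\boldsymbol\rho$ joins the center of the pair to the impurity and $\mu=2M/(M+2)$. The norm is infinite, but its rate of change is the finite flux into the recombination region. Neither $a_{\rm bf}$ nor the recombination has been treated perturbatively.

**Higher terms.** A further fermion must take part in the collision. For a slow impurity this costs a factor of at most $n_{\rm f}t^{3/2}$. The estimate is conservative, because the probability of three fermions within a distance $d$ scales as $d^{8.55}$ rather than $d^7$ [5,9]. For a fast impurity the cost is the probability $n_{\rm f}t/p$ of an elastic collision, up to a logarithm. Both factors are small compared with $k^2t$.

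The switch-on also produces fast particles, which could connect distant atoms. An impurity acquires a wave number $Q\gg t^{-1/2}$ with probability of order $n_{\rm f}t\,dQ/Q^2$. It then reaches pairs at a distance $L\sim Qt$, where it is lost at a rate of order $C_2/Q^2$. Distances beyond $L$ thus contribute about $n_{\rm f}C_2t^5/L^3$ to $P$. This tail converges and leaves the estimate unchanged. Since $P\ll1$ in this time window, we obtain Eq. (1).

**Later times.** Suppose that $\gamma$ becomes stationary after a time $t_0\ll k^{-2}$. This time is $p^{-2}$ for a fast impurity. At weak coupling and away from three-body resonances, it is $\max(a_{\rm bf}^2,b^2)$.

We then use the usual kinetic argument. The rate at time $t$ depends only on a preceding interval of length $t_1$, with $t_0\ll t_1\ll k^{-2}$. The probability of a collision during this interval is small. The impurity thus meets the stationary gas as it did at $t=0$, and Eq. (1) applies with its current velocity.

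### II. Efimov channel

Set $\mathbf x=\mathbf r$ and $\mathbf y=2\tan\theta\,\boldsymbol\rho$. The kinetic energy is $-\nabla_x^2-\nabla_y^2$. Dropping the factor $1/4\pi$, the initial state is $\Psi_0=e^{i\mathbf p\cdot\mathbf y}/x$.

Each pair $j$ has Jacobi coordinates $x_j=R\sin\alpha_j$ and $y_j=R\cos\alpha_j$, with $R^2=x^2+y^2$. We write $j=0$ for the two fermions and $j=\sigma$ for the impurity and a resonant fermion. The set $x_\sigma=0$ is $\mathbf y=\pm\mathbf x\tan\theta$. On it, $\alpha_0=\pi/2-\theta$, and the other impurity-fermion angle equals $2\theta$. On the set $x_0=0$, $\alpha_\sigma=\pi/2-\theta$.

At resonance, the expansion of $\Psi$ at $x_j\to0$ has a $1/x_j$ term but no constant term. These conditions separate in hyperspherical coordinates [12,16]. Consider

$$
\Phi_s=\sum_jc_j\,\frac{\sinh[s(\pi/2-\alpha_j)]}{\sin\alpha_j\cos\alpha_j},\qquad
c_\sigma=1,\quad c_0=\frac{Nw_\theta}{h}. \tag{S4}
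$$

The functions $R^{-2\pm is}\Phi_s$ are harmonic away from the coincidence sets. Near these sets $\Phi_s=S_j/\alpha_j+T_j+O(\alpha_j)$, with

$$
S_j=c_j\sinh\frac{\pi s}{2},\qquad T_0=0,\qquad T_\sigma=-D(s).
$$

Hence $\Phi=\Phi_{s_0}$ satisfies all the contact conditions.

The measure on the hypersphere is $d\Omega=\sin^2\!\alpha\cos^2\!\alpha\,d\alpha\,d\Omega_x\,d\Omega_y$. Green's identity gives

$$
(s^2-s_0^2)\int d\Omega\,\Phi_s\Phi
=16\pi^2\sum_j\big[S_j(s)T_j(s_0)-S_j(s_0)T_j(s)\big]
=16\pi^2N\sinh\frac{\pi s_0}{2}\,D(s).
$$

Letting $s\to s_0$, we obtain the norm

$$
I=\int d\Omega\,\Phi^2=\frac{8\pi^2N}{s_0}\sinh\frac{\pi s_0}{2}\,D'(s_0). \tag{S5}
$$

There is no other Efimov channel. In partial wave $L$, an exponent $is$ requires an eigenvalue 1 for the Skorniakov–Ter-Martirosian matrix that couples the resonant pairs [12,13]. This matrix has zero diagonal and off-diagonal elements $\pm\lambda_L$, where

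$$
\lambda_L(s,\vartheta)=\frac{2}{\pi\sin2\vartheta}\int_0^\infty\frac{dz}{z}\,z^{is}\,
Q_L\!\left(\frac{1+z^2}{2z\sin\vartheta}\right).
$$

Here $Q_L$ is a Legendre function, and $\vartheta$ equals $\theta$ or $\pi/2-2\theta$.

For $L=0$ we have $\lambda_0=w_\vartheta/h$. There is a single positive eigenvalue, which decreases with $s$ and crosses 1 at $s_0$. For $L\ge1$ and $M\ge m$, both angles are at most $\pi/4$. Then $|\lambda_L|\le\lambda_1(0,\pi/4)=4/\pi-1<1/2$, and no eigenvalue reaches 1. The remaining channels have real exponents and carry no flux to the origin when $b\to0$.

### III. Time-dependent loss amplitude

The projection $F=R^2I^{-1/2}\int d\Omega\,\Phi\Psi$ has norm $\int R\,dR\,|F|^2$ and obeys

$$
i\partial_tF=\mathcal HF,\qquad
\mathcal H=-\partial_R^2-\frac1R\partial_R-\frac{s_0^2}{R^2}. \tag{S6}
$$

Recombination is described by the boundary condition [7,13]

$$
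F\simeq A(t)\big[(R/R_0)^{-is_0}-e^{-2\eta}(R/R_0)^{is_0}\big],\qquad R\to0. \tag{S7}
$$

The flux into the origin is $2s_0(1-e^{-4\eta})|A|^2$. Restoring the factor $1/4\pi$ and the Jacobian in Eq. (S3), we have

$$
\gamma=\frac{2s_0(1-e^{-4\eta})\,|A(t)|^2}{16\pi^2(2\tan\theta)^3}. \tag{S8}
$$

For ${\rm Im}\,E>0$, the transform $\tilde F=\int_0^\infty dt\,e^{iEt}F$ satisfies $(\mathcal H+q^2)\tilde F=-iF(R,0)$. We multiply this equation by $RK_{is_0}(qR)$, where the Bessel function is the decaying solution of the homogeneous equation, and integrate by parts. Only the Wronskian at the origin remains.

With $\nu=is_0$, the small-argument form is $K_\nu(z)\simeq\frac12[\Gamma(\nu)(z/2)^{-\nu}+\Gamma(-\nu)(z/2)^{\nu}]$. We obtain

$$
\tilde A\Big[\Gamma(1-\nu)\Big(\frac{qR_0}{2}\Big)^{\nu}
-e^{-2\eta}\,\Gamma(1+\nu)\Big(\frac{qR_0}{2}\Big)^{-\nu}\Big]=-iJ,
$$

$$
J=\frac1{\sqrt I}\int d^3x\,d^3y\;\chi\,\Psi_0,\qquad
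\chi=\frac{K_{is_0}(qR)\,\Phi}{R^2}. \tag{S9}
$$

Define $\kappa_*$ by $\Gamma(1-\nu)(R_0/2)^\nu=|\Gamma(1+\nu)|\,\kappa_*^{-\nu}$. The bracket is then $|\Gamma(1+\nu)|$ times the bracket in the denominator of Eq. (4). For $\eta=0$ it vanishes at $q=\kappa_*$, as required.

To evaluate $J$, we apply Green's identity in six dimensions. Away from the coincidence sets, $\nabla^2\chi=q^2\chi$ and $\nabla^2\Psi_0=-p^2\Psi_0$. The surface terms are as follows.

- The set $x_0=0$ gives nothing, because both functions obey the same contact condition there.
- A small sphere around the origin gives a term of order $R$, which vanishes.
- Near each set $x_\sigma=0$, we have $\chi\simeq\sinh(\pi s_0/2)K_{is_0}(qR)/(Rx_\sigma)$. The function $\Psi_0$ is regular there, with angular average $\sin(pR\sin\theta)/(pR^2\sin\theta\cos\theta)$.

Therefore

$$
(q^2+p^2)\sqrt I\,J=\frac{16\pi^2N\sinh(\pi s_0/2)}{p\sin\theta\cos\theta}
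\int_0^\infty\frac{dR}{R}\,K_{is_0}(qR)\sin(pR\sin\theta). \tag{S10}
$$

We use the standard integral [17]

$$
\int_0^\infty dR\,K_{is}(qR)\cos\beta R
=\frac{\pi\cos[s\,{\rm arsinh}(\beta/q)]}{2\cosh(\pi s/2)\sqrt{q^2+\beta^2}}.
$$

Integrating it over $\beta$ from $0$ to $p\sin\theta$ gives the integral in Eq. (S10). Inverting the Laplace transform, we find

$$
A(t)=-iBf,\qquad
B=\frac{8\pi^3N\tanh(\pi s_0/2)}{\sqrt I\,\cos\theta\,|\Gamma(1+is_0)|}, \tag{S11}
$$

with $f$ given by Eq. (4). Inserting Eqs. (S5) and (S11) in Eq. (S8), and using $|\Gamma(1+is_0)|^2=\pi s_0/\sinh\pi s_0$, gives Eq. (3).

### IV. Slow and fast impurities

On the integration line $-\pi/2<\arg q<0$, so $|(q/\kappa_*)^{is_0}|>1$. For $\eta>0$ the bracket in Eq. (4) is thus bounded away from zero, and its inverse is a uniformly convergent geometric series. The integrand decays as $|E|^{-3/2}$, so we may integrate term by term.

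For $p=0$, the Laplace transform of $f$ is

$$
\tilde f=q^{-3}\sum_{j\ge0}e^{-2j\eta}\,(q/\kappa_*)^{-2iu_j}.
$$

The inverse transform of $q^{-2\beta}$ is $e^{i\pi\beta/2}t^{\beta-1}/\Gamma(\beta)$. Taking $\beta=\frac32+iu_j$ gives Eq. (5).

Since $|\Gamma(\frac32+iu)|^2=\pi(\frac14+u^2)/\cosh\pi u$, the average over one period of $\ln t$ is

$$
\overline{\gamma/t}=\frac{2G}{\pi}(1-e^{-4\eta})
\sum_{j\ge0}e^{-4j\eta}\,\frac{1+e^{-(2j+1)\pi s_0}}{1+(2j+1)^2s_0^2}. \tag{S12}
$$

In particular, $g_t=2G(1+e^{-\pi s_0})/[\pi(1+s_0^2)]$.

For $p^2t\gg1$, $f$ is governed by the singularities of $\tilde f$ on the real axis. At the pole $E=p^2$ we have $q=-ip$ and ${\rm arsinh}(p\sin\theta/q)=i\theta$. Its contribution has modulus

$$
|f|=\frac{\sinh s_0\theta}{s_0\,p\sin\theta}\,
\Big|e^{\pi s_0/2}(p/\kappa_*)^{is_0}-e^{-\pi s_0/2-2\eta}(p/\kappa_*)^{-is_0}\Big|^{-1}. \tag{S13}
$$

The other two singularities give transients. The square-root branch point at $E=p^2\sin^2\theta$ contributes at relative order $(p^2t)^{-3/2}$. Near $E=0$, $\tilde f$ is $p^{-3}$ times a series of imaginary powers of $q$, which contributes at relative order $(p^2t)^{-1}$. Squaring Eq. (S13) gives Eq. (6).

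### V. Consistency checks

**Normalization.** For $M=m$ and $N=2$, Eq. (S5) gives $I\simeq1887$. A trimer has $F\propto K_{is_0}(\kappa_*R)$. The derivative of its energy with respect to a common inverse scattering length is then

$$
-\frac{24\pi^3\sinh^2(\pi s_0/2)\tanh\pi s_0}{s_0I}\,\kappa_*=-2.113\,\kappa_*.
$$

This agrees with the known trimer contact $53.10\,\kappa_*=8\pi\times2.113\,\kappa_*$ [18].

**Fast impurity.** Equation (6) can also be obtained without the Laplace transform. For $pR\gg1$, stationary phase at $\alpha_0=0$ shows that $\Psi_0$ carries an incoming flux $64\pi^5S_0^2/(p^2I)$ in the Efimov channel. The known absorption probability in this channel is [7,8]

$$
\frac{(1-e^{-4\eta})(1-e^{-2\pi s_0})}{\big|1-e^{-\pi s_0-2\eta}(p/\kappa_*)^{-2is_0}\big|^2}.
$$

The product of the two equals $2s_0(1-e^{-4\eta})B^2|f|^2$, with $|f|$ given by Eq. (S13).

**Slow impurity.** For $v=0$ the initial condition has the form $F(R,0)=cR$. For $\eta\to\infty$, our solution gives an absorbed norm $c^2(1+s_0^2)(1-e^{-\pi s_0})\,t^2$. Classically, a particle at rest at $R$ in the potential $-s_0^2/R^2$ reaches the origin at time $R^2/2s_0$. The absorbed norm is then $c^2s_0^2t^2$, which is the large-$s_0$ limit of the quantum result.
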